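\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\lra{\longrightarrow}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\epsilon{\varepsilon}
\def\pser{\langle p\rangle}

\begin{document}

\title{No finite extension of $BP$ is an $E_\infty$ ring spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson and Senger proved that $BP$ has no $E_\infty$ structure. We show
that no finite enlargement repairs this. At any prime $p$, a connective
complex orientable $E_\infty$ ring spectrum $R$ with $K(h)_*R\neq0$ has a
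$BP$-cell of dimension between $2p^{k-3}$ and $2p^k$ for every
$4\leq k\leq h$. If $R$ is even and $h\geq4$, then $\pi_*R$ needs more than
$p^{h-4}$ generators as a $BP_*$-module. Adjoining finitely many polynomial
generators to $BP$ does not help either, and Baker's $E_\infty$ approximation
to $BP$ is $K(h)$-acyclic for all $h\geq4$. These results come from a family
of relations among power operations, one for each $v_k$ with $k\geq4$.
\end{abstract}

\maketitle

\section*{Introduction}

May asked whether the Brown-Peterson spectrum $BP$ is an $E_\infty$ ring
spectrum~\cite{May}. It is an $E_4$ ring spectrum by work of Basterra and
Mandell~\cite{BM}, but the answer to May's question is no. This was proved by
Lawson~\cite{Lawson} for $p=2$ and by Senger~\cite{Senger} for odd primes, and
their arguments also rule out $BP\langle n\rangle$ for $n\geq4$. On the other
hand $MU_{(p)}$, which is $BP$ with infinitely many polynomial generators
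adjoined, is an $E_\infty$ ring spectrum.

Before the answer was known, Hu, Kriz and May~\cite{HKM} and
Baker~\cite{Baker} constructed $E_\infty$ ring spectra designed to lie as near
to $BP$ as possible. Baker's has torsion-free homotopy and is rationally
equivalent to $BP$. The problem behind these constructions survives the
negative answer:
\begin{itemize}
\item
\emph{How much must be added to $BP$ to get an $E_\infty$ ring spectrum which
still detects every chromatic height?}
\end{itemize}
The obstruction of Lawson and Senger lives in the degree of $v_4$, so it only
shows that something has to change in low degrees. It leaves open whether
finitely many extra cells, or finitely many extra polynomial generators, could
be enough.

We show that they are not. Let $p$ be any prime and let $R$ be a connective
complex orientable $p$-local $E_\infty$ ring spectrum. Call $R$ \emph{even} if
its odd homotopy groups vanish. We prove the following.
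\begin{itemize}
\item
If $K(h)_*R\neq0$, then for every $k$ with $4\leq k\leq h$ the spectrum $R$ has
a $BP$-cell of even dimension $d$ with $2p^{k-3}\leq d<2(p^k-1)$
(Theorem~\ref{thm:cells}). Consequently no connective finite cell $BP$-module
with non-zero mod $p$ homology admits an $E_\infty$ structure
(Corollary~\ref{cor:finite}).
\item
If $R$ is even, $\pi_0R=\Z_{(p)}$ and $v_k$ is indecomposable for some
$k\geq4$, then $\pi_*R$ has an algebra generator other than the $v_n$ in a
degree between $2p^{k-3}$ and $2p^{k-1}$ (Theorem~\ref{thm:generators}).
So if $R$ is even with $\pi_0R=\Z_{(p)}$ and $\pi_*R$ is a finitely generated
$BP_*$-algebra, then $\pi_*R$ is noetherian.
\item
If $R$ is even and $K(h)_*R\neq0$ for some $h\geq4$, then $\pi_*R$ needs more
than $p^{h-4}$ generators as a $BP_*$-module (Theorem~\ref{thm:transcendence}).
\item
If $\pi_*R$ is torsion-free and $BP\lra R$ is a rational equivalence, as for
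Baker's spectrum, then $K(h)_*R=0$ for all $h\geq4$ (Theorem~\ref{thm:Baker}).
\end{itemize}
The first statement assumes nothing about torsion or odd degree classes in
$\pi_*R$. Its simplest case, $k=4$, already shows that $BP$ and
$BP\langle n\rangle$ for $n\geq4$ are not $E_\infty$.

The main new ingredient is Proposition~\ref{prop:key}, which gives an
obstruction for every $v_k$ with $k\geq4$. For $k=4$ it is a form of the
obstruction of Lawson and Senger, and we owe to them the idea of playing an Adem
relation against a power operation in $MU_*$ which hits a class $v_k$. Our proof
uses no secondary operations and is the same at all primes. We treat the Adem
relations as the symmetry of a polynomial, in the manner of Bullett and
Macdonald~\cite{BuMa}. We compute operations in $MU_*$ from the quotient formal
group law, as in~\cite{Ando,JN,Lawson,Senger}. To pass to general $R$ we use the
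chromatic Nullstellensatz of Burklund, Schlank and Yuan~\cite{BSY}; a similar
reduction at height one appears in Sukarto's work on $p$-typical
orientations~\cite{Sukarto}.

\section{Complex oriented $E_\infty$ ring spectra and their power operations}
\label{sec:background}

All spectra are $p$-local, and $H_*$ denotes mod $p$ homology. An element of
degree $2w$ is said to have \emph{weight} $w$. We put
$I_n=(p,v_1,\ldots,v_{n-1})$. Quillen's splitting gives
\[
MU_*=BP_*[x_w : \text{$w\geq1$, $w+1$ not a power of $p$}],
\]
where $x_w$ has weight $w$ and lies in the kernel of the projection to $BP_*$.
We write $F(Y,Z)=\sum F_{ij}Y^iZ^j$ for the formal group law over $MU_*$ and
$\pser(a)=[p](a)/a$.

For a complex orientable ring spectrum $R$, for example an even one, we fix a
morphism of ring spectra $BP\lra R$. Then
\[
MU_*R=R_*[x,t],
\]
where $x$ stands for the $x_w$ and $t$ for the images of the generators
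$t_n\in BP_*BP$. The images of $v_n$ under the two units agree modulo $(t)$ and
generate the same ideals $I_n$. As for any $BP$-module spectrum, $H_*R$ is free
over $H_*BP=\F_p[t]$. We set
\[
C_*(R)=H_*R/(t)H_*R,
\]
and say that $R$ has a \emph{$BP$-cell} of dimension $d$ if $C_d(R)\neq0$. If
$R$ has finite type, then the Poincar\'e series of $C_*(R)$ depends only on the
underlying spectrum.

\begin{thm}[{\cite[Theorem~D]{BSY}}]\label{thm:BSY}
Let $R$ be an $E_\infty$ ring spectrum with $K(h)_*R\neq0$, where $h\geq1$. Then
there is an algebraically closed field $L$ of characteristic $p$ and an
$E_\infty$ morphism from $R$ to the Lubin-Tate spectrum $E_h(L)$.
\end{thm}

For $E=E_h(L)$ we can write
\[
E_*=W(L)[[u_1,\ldots,u_{h-1}]][u^{\pm1}],
\qquad v_i=u_iu^{p^i-1}\quad(1\leq i<h),
\]
and $v_h$ is a unit. Thus for $1\leq k\leq h$ the ideal $I_k$ is generated by a
regular sequence, and $E_*/I_k$ is an integral domain in which $v_k\neq0$.

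For any $E_\infty$ ring spectrum $R$, the $E_\infty$ morphism $MU\lra MU\wedge R$
provides a power operation
\[
P\colon (MU\wedge R)^{2n}(X)\lra (MU\wedge R)^{2pn}(BC_p\times X),
\]
natural in the space $X$ and in $R$. Let $a\in MU^2(BC_p)$ be the Euler class of
the standard line bundle. We use the following standard properties,
see~\cite{Quillen} and~\cite[Chapter~VIII]{BMMS}.
\begin{itemize}
\item[(P1)]
$P$ is multiplicative, and it is additive modulo the ideal generated by
$\pser(a)$.
\item[(P2)]
On the orientation $Y\in MU^2(\CP^\infty)$ we have
$P(Y)=N(Y):=\prod_{i=0}^{p-1}(Y+_F[i](a))$.
\item[(P3)]
$P(P(z))$ is invariant under the interchange of the two factors $BC_p$.
\end{itemize}
Applying $P$ to the multiplication of $\CP^\infty$ gives
\begin{equation}\label{eq:isogeny}
N(F(Y,Z))\equiv\sum_{i,j}P(F_{ij})N(Y)^iN(Z)^j \pmod{\pser(a)}.
\end{equation}

Suppose that $R$ is even and put $T=MU_*R$. By Gysin sequences, the even part of
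$(MU\wedge R)^*(BC_p)$ is $T[[a]]/([p](a))$, and a series in $T[[a_1,a_2]]$
represents zero on $BC_p\times BC_p$ exactly when it lies in
$([p](a_1),[p](a_2))$. For $z\in T$ of weight $w$ we choose an expansion
\[
P(z)=\sum_{i\geq0}P_i(z)a^i,
\]
so $P_i(z)$ has weight $pw+i$. For $m\geq p^2-p+1$ we put
\[
c(m)=P_{m-1-p(p-1)}(t_1),
\]
which is the coefficient of weight $m-1$ in $P(t_1)$.

The next result is a case of Kochman's formula~\cite{Kochman}. A proof is
included in Appendix~\ref{app:Kochman}.

\begin{lem}\label{lem:Kochman}
Take $R=H\F_p$ and suppose that $m$ is not a power of $p$. Then modulo
decomposables in $\F_p[x,t]$ we have $c(m)\equiv\kappa_mx_{m-1}$, where
$\kappa_m\in\F_p$ is non-zero if and only if $m\equiv p\bmod{p(p-1)}$.
\end{lem}

We also write $\kappa_m$ for an integer lifting this residue class.

\begin{lem}\label{lem:even}
Let $R$ be a connective even $E_\infty$ ring spectrum and suppose that $m$ is not
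a power of $p$. Then in $MU_*R$,
\[
c(m)\equiv\kappa_mx_{m-1}+r+\sum yz_y \pmod p,
\]
where $r\in\pi_{2(m-1)}R$, each $y$ is one of the $x_w$ or $t_n$, and each $z_y$
has positive weight.
\end{lem}
\begin{proof}
Since $R$ is connective and no $t_n$ has weight $m-1$, we only need to find the
coefficient of $x_{m-1}$, an element of $\pi_0R$. It is $\kappa_m$ modulo $p$ by
naturality along the $E_\infty$ morphisms
$R\lra H(\pi_0R/p)\longleftarrow H\F_p$.
\end{proof}

If $R$ is not even, then $P(z)$ need not be a power series in $a$. The next lemma
is a substitute. Choose an associative $MU$-ring spectrum structure on
$M_n=MU/I_n$, as we may by~\cite{Strickland}. As a $BP$-module spectrum, $M_n$ is
a wedge of suspensions of $BP/I_n$ indexed by the monomials in $x$. So for
connective complex oriented $R$ there is a natural $\F_p[x,t]$-linear isomorphism
\begin{equation}\label{eq:Mn}
(M_n)_*R\cong H_*(R)[x]\qquad\text{in degrees less than $2(p^n-1)$.}
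\end{equation}

\begin{lem}\label{lem:rho}
Let $R$ be a connective complex oriented $E_\infty$ ring spectrum, let
$f\colon R\lra E=E_h(L)$ be an $E_\infty$ morphism, and put $T=MU_*E$. For
$1\leq n\leq h$, consider the induced ring homomorphism
\[
\rho_n\colon (M_n)_*R\lra (M_n)_*E=T/I_n.
\]
\emph{(a)} If $z\in MU_{2w}R$ with $w>0$ and $pw+i<p^n-1$, then
$P_i(f_*z)\equiv\rho_n(\alpha)\bmod I_n$ for some
$\alpha\in(M_n)_{2(pw+i)}R$. \\
\emph{(b)} If $z=t_1$ and $m=p(p-1)+i+1$ is not a power of $p$, then $\alpha$ can
be chosen so that, under~\eqref{eq:Mn}, the coefficient of $x_{m-1}$ in $\alpha$
is $\kappa_m$.
\end{lem}
\begin{proof}
The lens space $\Lambda=S^{2i+1}/C_p$ is a circle bundle over $\CP^i$ with Euler
class $[p](a)$. This class is zero in $M_n^*(\CP^i)$ because $i<p^n$. Hence
$M_n^*(\Lambda)$ is free on the classes $a^j$ and $a^jb$ for $0\leq j\leq i$, where
$b$ has degree $1$. The same classes form a basis of $(M_n\wedge R)^*(\Lambda)$
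over $(M_n)_*R$. Let $\alpha$ be the coefficient of $a^i$ in the image of $P(z)$.
This is natural in $R$, and for an even $R$ it is the image of $P_i(z)$. This
proves~(a). The coefficient in~(b) lies in $H_0R=\pi_0R/p$, and is found as in
Lemma~\ref{lem:even}.
\end{proof}

\section{The obstructions}\label{sec:obstructions}

Fix $k\geq4$ and put
\[
K=p^k-1,\qquad e=\max(1,k-4),\qquad m_0=(2p-1)p^e,\qquad
m_1=(p-1)p^{k-2}+p^{k-3},
\]
\[
\Omega_k=\{m_0\}\cup\{m : m_1<m<p^{k-1}\}.
\]
Every $m\in\Omega_k$ satisfies $p^{k-3}<m<p^{k-1}$, and none is a power of $p$.
Lemma~\ref{lem:Kochman} gives $\kappa_{m_0}\neq0$. We also have
\begin{equation}\label{eq:m0}
m_0<(p-1)p^{k-2}+p^2,
\end{equation}
since $2p^2-p<p^3$ for $k=4$, and $2p-1<(p-1)p^2$ for $k\geq5$.

In this section and the next two, $E$ is any even $E_\infty$ ring spectrum, not
necessarily connective, and $T=MU_*E$. We are given a homomorphism of graded
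commutative rings
\[
\epsilon\colon E_*\lra S\qquad\text{with $\epsilon(I_k)=0$,}
\]
which we extend to $T$ by $\epsilon(x)=\epsilon(t)=0$. Over $S$ the law $F$ is
$p$-typical and is additive below degree $p^k$, so $\pser(a)\equiv0\bmod a^K$.
By (P1),
\[
\theta=\epsilon P\colon T\lra S[a]/(a^K)
\]
is a ring homomorphism.

Let $z\in T$ have positive weight. Then all coefficients of $\epsilon P(z)$ of
weight at most $K$ are visible in $\theta(z)$. Call $z$ \emph{late} if those of
weight less than $K$ vanish. Whether or not $z$ is late, let $\gamma(z)\in S$ be
the coefficient of weight $K$, taken to be zero if $z$ has weight greater than
$K/p$. Let $D\subseteq T$ be the additive subgroup generated by $pT$ and by the
products $yz$ in which $y$ is late and $z$ has positive weight.

\begin{lem}\label{lem:late}
\emph{(a)} Elements of $MU_*$ of positive weight are late. \\
\emph{(b)} Late elements of a given weight form a group, and the product of a late
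element with an element of non-negative weight is late. \\
\emph{(c)} The function $\gamma$ is additive and vanishes on $D$.
\end{lem}
\begin{proof}
For (a), $P(z)$ has coefficients in $MU_*$, and $\epsilon$ kills $MU_*$ in weights
strictly between $0$ and $K$. The rest holds because $\theta$ is a homomorphism to
an $\F_p$-algebra and all coefficients of $\theta(z)$ have weight at least $p$
times the weight of $z$.
\end{proof}

Here is our main technical result. It is proved in Section~\ref{sec:Adem}.

\begin{prop}\label{prop:key}
If $c(m)\equiv\kappa_mx_{m-1}\bmod D$ for every $m\in\Omega_k$, then
$\epsilon(v_k)=0$.
\end{prop}

For $E=MU$ the hypothesis fails, because the term $\kappa_mx_{m-1}$ is accompanied
by a generator of $E_*$. In the applications we show that the hypothesis holds
whenever the ring spectrum is too small to supply such generators.

\section{Operations on the generators of $MU_*$}\label{sec:MU}

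\begin{lem}\label{lem:gamma}
We have $\gamma(x_{m-1})=0$ for $m_1<m<p^{k-1}$, while $\gamma(x_{m_0-1})$ is
$\epsilon(v_k)$ times an element of\/ $\F_p^\times$.
\end{lem}
\begin{proof}
Let $m<p^{k-1}$ be an integer which is not a power of $p$. By Lazard's theorem,
the $F_{ij}$ with $i+j=m$ span the indecomposables of $MU_*$ in weight $m-1$, and
$F_{ij}$ is a generator if $\binom mi$ is prime to $p$. Decomposables of $MU_*$
lie in $D$, so it suffices to compute $\gamma(F_{ij})$.

Map $MU_*$ to $\Z_p$ by sending $v_k$ to $1$ and all other polynomial generators
to $0$. The homogeneous terms of the resulting law $F$ have degrees congruent to
$1$ modulo $K$. Modulo $p$, the term of degree $p^k$ is a unit multiple of
$B(Y^{p^{k-1}},Z^{p^{k-1}})$, where
\[
B(Y,Z)=\frac{(Y+Z)^p-Y^p-Z^p}{p}.
\]
The ring $\mathcal O=\Z_p[[a]]/(\pser(a))$ is a discrete valuation ring with
uniformiser $a$, in which $a^K$ is a unit multiple of $p$. For reasons of weight,
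in $\mathcal O$ we have
\begin{equation}\label{eq:g}
a^{p(m-1)}P(F_{ij})=\sum_{l\geq1}g_la^{lK}\quad(g_l\in\Z_p),
\qquad\text{and}\qquad
\gamma(F_{ij})=g_1\epsilon(v_k).
\end{equation}

We rescale by setting
\[
G(Y,Z)=a^{-1}F(aY,aZ),\qquad
\nu(Y)=a^{-p}N(aY)=\prod_{l=0}^{p-1}G(Y,\alpha_l),
\]
where $\alpha_l=a^{-1}[l](a)\equiv l\bmod p$. The series $G(Y,Z)-Y-Z$ is divisible
by $p$, and modulo $pa$ it is divisible by $(YZ)^{p^{k-1}}$. Therefore
$\nu(Y)\equiv Y^p-Y\bmod p$, and
\[
\nu(Y)\equiv\prod_{l=0}^{p-1}(Y+\alpha_l)=Y^p-Y+p\,r(Y)
\pmod{pa,\;Y^{p^{k-1}}},
\]
where $r$ is a polynomial of degree less than $p$ with $r(0)=0$. In particular
$\nu$ has a composition inverse, which is congruent modulo $p$ to
\[
\lambda(s)=-(s+s^p+s^{p^2}+\cdots).
\]
By~\eqref{eq:isogeny}, the element $a^{p(m-1)}P(F_{ij})$ is the coefficient of
$s_1^is_2^j$ in $\nu(G(\nu^{-1}s_1,\nu^{-1}s_2))$. Modulo $pa$ and terms of degree
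at least $p^{k-1}$, this series is
\[
s_1+s_2+p\,\Delta(\lambda(s_1),\lambda(s_2)),
\qquad \Delta(Y,Z)=B(Y,Z)+r(Y+Z)-r(Y)-r(Z).
\]
Comparing with~\eqref{eq:g}, we see that modulo $a$ the number $g_1$ is a unit
multiple of the coefficient of $s_1^is_2^j$ in $\Delta(\lambda(s_1),\lambda(s_2))$.

Since $\Delta$ has degree $p$, this coefficient vanishes unless $m$ is a sum of at
most $p$ powers of $p$. The largest such sum below $p^{k-1}$ is $m_1$. This proves
the first claim.

For $m=m_0$ take $i=p^{e+1}$ and $j=(p-1)p^e$, so that
$\binom{m_0}{i}\equiv\binom{2p-1}{p}\equiv1\bmod p$. Writing $j$ as a sum of powers
of $p$ takes at least $p-1$ terms, and there is only one way to use exactly $p-1$.
So the only monomial of $\Delta$ which contributes is $YZ^{p-1}$. Its coefficient in
$\Delta$ is $1$ and it contributes $(-1)^p$. Hence $g_1$ is a unit.
\end{proof}

\section{An Adem relation for each $v_k$}\label{sec:Adem}

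The following elementary lemma relates the top coefficients of a polynomial with a
certain symmetry to its lower ones.

\begin{lem}\label{lem:symmetry}
Put $s=Z^p-Z$, and let $\Phi(Z)=\sum_{m\leq p^{k-1}}f_ms^m\in S[Z]$ satisfy
\begin{equation}\label{eq:reflection}
Z^{p^k+p^2}\Phi(1/Z)=-\Phi(Z).
\end{equation}
If $f_m=0$ for $m_1<m<p^{k-1}$, then $f_m=0$ for every $m<(p-1)p^{k-2}+p^2$ which is
not a power of $p$.
\end{lem}
\begin{proof}
Put $f=f_{p^{k-1}}$. As $s^{p^{k-1}}=Z^{p^k}-Z^{p^{k-1}}$, the polynomial
$\Phi-fZ^{p^k}$ has degree at most $pm_1$. Let
\[
n_0=p^k+p^2-pm_1=(p-1)p^{k-2}+p^2.
\]
Then~\eqref{eq:reflection} gives $\Phi\equiv-fZ^{p^2}\bmod Z^{n_0}$. In
$S[[Z]]=S[[s]]$ we have $Z=\lambda(s)$, so
\[
\sum_mf_ms^m\equiv f\sum_{i\geq2}s^{p^i}\pmod{s^{n_0}}.
\]
The result follows by comparing coefficients.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We apply $P$ to $P(t_1)=\sum_iP_i(t_1)a_2^i$, writing $a_1$ for the new Euler class.
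By (P1), (P2) and (P3), the series
\[
\sum_iP(P_i(t_1))\,N(a_2)^i\in T[[a_1,a_2]]
\]
is symmetric in $a_1$ and $a_2$ modulo $(\pser(a_1),\pser(a_2))$. Now apply $\epsilon$
and discard terms of total degree at least $K$ in $a_1,a_2$. This kills the ideal and
replaces $N(a_2)$ by $a_2^p-a_1^{p-1}a_2$. The homogeneous part of degree
$d=K-p^2(p-1)$ is the part whose coefficients have weight $K$. It is therefore
\[
\sum_{0\leq i\leq d/p}\gamma(P_i(t_1))\,a_1^{d-pi}(a_2^p-a_1^{p-1}a_2)^i,
\]
and this polynomial is symmetric.

Set $a_1=1$, $a_2=Z$ and $s=Z^p-Z$. We obtain a polynomial
$\varphi(Z)=\sum_i\gamma(P_i(t_1))s^i$ with $Z^d\varphi(1/Z)=\varphi(Z)$. Put
\[
\Phi=s^{p^2-p+1}\varphi=\sum_{p^2-p+1\leq m\leq p^{k-1}}\gamma(c(m))\,s^m.
\]
We have $s(1/Z)=-Z^{-p-1}s(Z)$, the number $p^2-p+1$ is odd, and
\[
d+(p+1)(p^2-p+1)=p^k+p^2.
\]
So $\Phi$ satisfies~\eqref{eq:reflection}.

By hypothesis and Lemma~\ref{lem:late}(c), $\gamma(c(m))=\kappa_m\gamma(x_{m-1})$ for
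$m\in\Omega_k$. By Lemma~\ref{lem:gamma} this vanishes for $m_1<m<p^{k-1}$.
Lemma~\ref{lem:symmetry} and~\eqref{eq:m0} then give $\gamma(c(m_0))=0$. But
$\kappa_{m_0}\neq0$, so by Lemma~\ref{lem:gamma} this element is a unit multiple of
$\epsilon(v_k)$.
\end{proof}

\section{Counting cells}\label{sec:cells}

\begin{thm}\label{thm:cells}
Let $R$ be a connective complex orientable $E_\infty$ ring spectrum with
$K(h)_*R\neq0$, and let $4\leq k\leq h$. Then $C_d(R)\neq0$ for some even $d$ with
\[
2p^{k-3}\leq d<2(p^k-1).
\]
\end{thm}
\begin{proof}
Suppose that $C_d(R)=0$ for all such $d$. Use Theorem~\ref{thm:BSY} to choose
$f\colon R\lra E=E_h(L)$, and let $\epsilon\colon E_*\lra S=E_*/I_k$ be the projection.
We check the hypothesis of Proposition~\ref{prop:key}.

First we show that every $t_n$ is late. By Lemma~\ref{lem:rho}(a), a coefficient of
$\theta(t_n)$ of weight less than $K$ has the form $\epsilon\rho_k(\alpha)$, where
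$\alpha\in(M_k)_*R$ has positive even degree less than $2K$. Some power $\alpha^l$ has
degree in the interval $[2p^{k-3},2K)$. Indeed, if $\alpha$ itself does not, then the
first power of degree at least $2p^{k-3}$ has degree less than $4p^{k-3}$.
By~\eqref{eq:Mn} and our assumption, $\alpha^l\in(x,t)(M_k)_*R$. Thus
$\epsilon\rho_k(\alpha)^l=0$. As $S$ is an integral domain, $\epsilon\rho_k(\alpha)=0$.

Now let $m\in\Omega_k$, and choose $n$ with $p^{n-1}<m<p^n$, so $n<k$. By
Lemma~\ref{lem:rho}, $c(m)\equiv\rho_n(\alpha)\bmod I_n$, where $\alpha\in H_*(R)[x]$ has
degree $2(m-1)$ and its coefficient of $x_{m-1}$ is $\kappa_m$. Since $C_{2(m-1)}(R)=0$,
the constant term of $\alpha$ lies in $(t)H_*R$. No $t_j$ has weight $m-1$, so
\[
\alpha=\kappa_mx_{m-1}+\sum y\alpha_y,
\]
where each $y$ is one of the $x_w$ or $t_j$ and each $\alpha_y$ has positive degree.
Lifting to $T$ gives
\[
c(m)=\kappa_mx_{m-1}+\sum yz_y+pz_0+\sum_{1\leq j<n}v_jz_j,
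\]
where $v_j\in MU_*$, each $z_y$ has positive weight, and $z_j$ has weight $m-p^j>0$. The
elements $y$ and $v_j$ are late, so $c(m)\equiv\kappa_mx_{m-1}\bmod D$.

Proposition~\ref{prop:key} now says that $v_k=0$ in $E_*/I_k$, which is false.
\end{proof}

\begin{cor}\label{cor:finite}
Let $R$ be a connective complex orientable $E_\infty$ ring spectrum with $H_*R\neq0$.
Then $R$ has $BP$-cells in arbitrarily large dimensions.

In particular, a connective spectrum with non-zero mod $p$ homology which underlies a
finite cell $BP$-module admits no $E_\infty$ ring structure.
\end{cor}
\begin{proof}
Suppose that $C_*(R)$ is bounded, and consider the Atiyah-Hirzebruch spectral sequence for
$K(h)_*R$. Its differentials are linear over $H_*BP$ and $K(h)_*$, and they lower
homological degree by at least $2p^h-1$. For large $h$ they vanish on a set of
$H_*BP$-module generators of $H_*R$. So the spectral sequence collapses and
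$K(h)_*R\neq0$ for all large $h$. This contradicts Theorem~\ref{thm:cells}.

Now let $R$ be a ring spectrum whose underlying spectrum is that of a finite cell
$BP$-module. Its unit extends over $BP$, so $R$ is complex orientable. The Poincar\'e
series of $H_*R$ is a polynomial times that of $H_*BP$, so $C_*(R)$ is finite. The first
part applies.
\end{proof}

\begin{rem}
The corollary covers all connective non-trivial finite wedges of suspensions of $BP$, and
$BP\wedge X$ for every non-trivial connective finite spectrum $X$, whatever the proposed
product. The spectrum $BP\langle n\rangle$ has no $BP$-cells in positive dimensions below
$2p^{n+1}-1$, so the case $k=4$ of Theorem~\ref{thm:cells} shows that it is not $E_\infty$
for $n\geq4$.
\end{rem}

\section{Counting generators}\label{sec:generators}

For even ring spectra we can say more. We begin with algebra generators. If $R$ is
connective and even with $\pi_0R=\Z_{(p)}$, let $Q_w(R)$ be the quotient of $\pi_{2w}R$ by
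multiples of $p$ and by products of elements of positive degree.

\begin{thm}\label{thm:generators}
Let $R$ be a connective even $E_\infty$ ring spectrum with $\pi_0R=\Z_{(p)}$. If $k\geq4$
and $v_k$ is non-zero in $Q_{p^k-1}(R)$, then $Q_{m-1}(R)\neq0$ for some $m\in\Omega_k$. In
particular, $\pi_*R$ has an indecomposable element of some weight $w$ with
$p^{k-3}\leq w<p^{k-1}$ and $w+1$ not a power of $p$.
\end{thm}
\begin{proof}
Take $E=R$ and $S=\F_p[\delta]/(\delta^2)$, where $\delta$ has weight $K$. A linear
functional on $Q_K(R)$ which takes the value $1$ on $v_k$ defines a homomorphism
$\epsilon\colon R_*\lra S$ with $\epsilon(I_k)=0$ and $\epsilon(v_k)=\delta$. As $S$
vanishes in weights strictly between $0$ and $K$, every element of $T$ of positive weight is
late. If $Q_{m-1}(R)=0$ for all $m\in\Omega_k$, then Lemma~\ref{lem:even} gives
$c(m)\equiv\kappa_mx_{m-1}\bmod D$ for all these $m$. Proposition~\ref{prop:key} then gives
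$\delta=0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:noetherian}
Let $R$ be a connective even $E_\infty$ ring spectrum with $\pi_0R=\Z_{(p)}$. If $\pi_*R$ is
a finitely generated $BP_*$-algebra, then it is a finitely generated $\Z_{(p)}$-algebra, and
$K(h)_*R=0$ for all large $h$.
\end{cor}
\begin{proof}
In large weights $Q_*(R)$ is spanned by the $v_n$. By Theorem~\ref{thm:generators}, $v_k$ is
zero in $Q_*(R)$ for large $k$. So $Q_*(R)$ is finite, and Nakayama's lemma gives the first
claim. The ideals $I_h\pi_*R$ then stabilise, so $v_h\in I_h\pi_*R$ for large $h$. For such
$h$ there is no morphism $R\lra E_h(L)$, and we apply Theorem~\ref{thm:BSY}.
\end{proof}

\begin{rem}
If $\pi_*R$ is a polynomial algebra over $BP_*$ on generators of positive even degree, then
Theorem~\ref{thm:generators} applies for every $k\geq4$. So $R$ must have infinitely many
such generators, as $MU$ does. Their degrees matter too. For example, the usual product on a
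smash power $BP\wedge\cdots\wedge BP$ does not refine to an $E_\infty$ structure, because all
its generators have weights of the form $p^n-1$.
\end{rem}

Next we count module generators.

\begin{thm}\label{thm:transcendence}
Let $R$ be a connective even $E_\infty$ ring spectrum with $K(h)_*R\neq0$, where
$h\geq4$. \\
\emph{(a)} There is an element $y\in\pi_{2w}R$ with $0<w<p^4-1$ such that
$v_1,\ldots,v_{h-1},y$ are algebraically independent in $\pi_*R/p$. \\
\emph{(b)} For $0\leq d<2(p^h-1)$, every homogeneous generating set of the $BP_*$-module
$\pi_*R$ has more than $d/(2p^4-4)$ elements of degree at most $d$. In particular it has
more than $p^{h-4}$ elements.
\end{thm}
\begin{proof}
Choose $R\lra E=E_h(L)$ by Theorem~\ref{thm:BSY}. We will find $y$ such that
$v_1,\ldots,v_{h-1},y$ are algebraically independent in the integral domain $E_*/p$.

First we show that a homogeneous element $z\in E_*/p$ which is algebraic over
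$\F_p(v_1,\ldots,v_{h-1})$ lies in $L[v_1,\ldots,v_{h-1}]$. Let $\tau\in L^\times$ act on
$E_*/p$ by the continuous $L$-algebra automorphism
\[
u\longmapsto\tau u,\qquad u_i\longmapsto\tau^{1-p^i}u_i.
\]
This action fixes $v_1,\ldots,v_{h-1}$, so the orbit of $z$ is finite. The divisible group
$L^\times$ has no proper subgroup of finite index, so $z$ is fixed. The fixed monomials in
$u^{\pm1},u_1,\ldots,u_{h-1}$ are the monomials in $v_1,\ldots,v_{h-1}$, which proves the
claim.

Suppose that no suitable $y$ exists. Then every element of $\pi_*R$ of weight strictly
between $0$ and $p^4-1$ maps into $L[v_1,v_2,v_3]\subseteq E_*/p$. Take $k=4$ and let
$\epsilon\colon E_*\lra E_*/I_4$ be the projection, which therefore kills all these elements.
We compute $P(t_n)$ in $MU_*R=R_*[x,t]$ and map it to $T=MU_*E$. This shows that every $t_n$
is late. The elements $v_n\in E_*$ are polynomials in the $t_j$ with coefficients in $MU_*$,
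so they are late by Lemma~\ref{lem:late}.

Let $m\in\Omega_4$. Modulo $p$, the term $r$ in Lemma~\ref{lem:even} maps to a polynomial in
$v_1,v_2,v_3$ of weight $m-1$. Each of its monomials has at least two factors, since $m$ is
not a power of $p$. Hence $r$ maps into $D$, and $c(m)\equiv\kappa_mx_{m-1}\bmod D$.
Proposition~\ref{prop:key} gives $v_4=0$ in $E_*/I_4$, which is false. So $y$ exists, and
(a) follows.

For (b), suppose that there are $g$ generators of degree at most $d$, with $g$ finite. Put
$l=\lfloor d/2w\rfloor$. The elements $1,y,\ldots,y^l$ lie in the span of these generators
over $\Z_{(p)}[v_1,\ldots,v_{h-1}]$. Their images in $E_*/p$ are linearly independent over
$\F_p[v_1,\ldots,v_{h-1}]$. Hence
\[
g\geq l+1>\frac{d}{2w}\geq\frac{d}{2p^4-4}.
\]
For the last assertion take $d=2p^h-4$.
\end{proof}

\section{Consequences for Baker's approximation}\label{sec:Baker}

Baker~\cite{Baker} attaches $E_\infty$ cells to the sphere to obtain a connective $E_\infty$
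ring spectrum $R$ with torsion-free homotopy, together with a morphism of ring spectra
$BP\lra R$ which is a rational equivalence. By~\cite{Lawson,Senger} this morphism is not an
equivalence. In fact any spectrum with these properties loses all but finitely many chromatic
heights.

\begin{thm}\label{thm:Baker}
Let $R$ be a connective $E_\infty$ ring spectrum with torsion-free homotopy, and suppose that
a morphism of ring spectra $BP\lra R$ is a rational equivalence. Then $K(h)_*R=0$ for all
$h\geq4$.
\end{thm}
\begin{proof}
The hypotheses imply that $R$ is even. If $K(h)_*R\neq0$ with $h\geq4$, take $y$ as in
Theorem~\ref{thm:transcendence}(a). Let $l\geq0$ be least such that $p^ly=g(v_1,v_2,v_3)$ for
some polynomial $g$ over $\Z_{(p)}$. If $l>0$, then $g$ is non-zero modulo $p$, since $l$ is
minimal and $\pi_*R$ is torsion-free. Whether or not $l=0$, reducing modulo $p$ gives a
non-trivial relation among $v_1,v_2,v_3,y$. This is a contradiction.
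\end{proof}

We end by noting what we have not proved. Our results show that an $E_\infty$ replacement for
$BP$ of infinite height must be infinitely larger than $BP$, but they do not determine its
minimal size. For even ring spectra of infinite height, Theorem~\ref{thm:transcendence} gives
linear growth for the number of $BP_*$-module generators, whereas for $MU$ this number grows
like the partition function. We do not know which growth rate is the smallest that occurs.
Also, all our statements concern $E_\infty$ structures. For $BP$ itself, Lawson and Senger
exclude $E_n$ structures for explicit finite $n$, and we do not address the best such bound.

\appendix
\section{Kochman's formula}\label{app:Kochman}

We prove Lemma~\ref{lem:Kochman}. Write $MU_*H\F_p=\F_p[b_1,b_2,\ldots]$, where the
orientation $Y$ coming from $MU$ and the orientation $X$ coming from $H\F_p$ are related by
\[
Y=X(1+\beta(X)),\qquad\beta(X)=\sum_{w\geq1}b_wX^w.
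\]
Modulo decomposables, $t_1$ is a unit multiple of $b_{p-1}$ and $x_w$ is a unit multiple of
$b_w$. Here $P$ is a ring homomorphism, so it preserves decomposables.

Let $\sigma\in H^2(BC_p;\F_p)$ be the Euler class and put $n=X^p-\sigma^{p-1}X$. Then
$P(X)=Un$, where the unit $U$ compares the two Thom classes of the regular representation and
does not involve $X$. By (P2),
\[
n\prod_{i=0}^{p-1}\bigl(1+\beta(X+i\sigma)\bigr)=P(Y)
=Un\Bigl(1+\sum_{j\geq1}P(b_j)U^jn^j\Bigr).
\]
Dividing by $n$ and setting $X=0$ gives $U=\prod_i(1+\beta(i\sigma))$. So modulo
decomposables,
\[
\sum_{j\geq1}P(b_j)n^j\equiv\sum_{w\geq1}b_w\sum_{i=0}^{p-1}
\bigl((X+i\sigma)^w-(i\sigma)^w\bigr).
\]
The elements $X+i\sigma$ are the roots of $Z^p-\sigma^{p-1}Z-n$. Taking the logarithmic
derivative of this polynomial gives
\[
\sum_{w\geq0}Z^{-w-1}\sum_{i=0}^{p-1}(X+i\sigma)^w
=\frac{-\sigma^{p-1}}{Z^p-\sigma^{p-1}Z-n}.
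\]
The coefficient of $n^{p-1}$ on the right is
\[
-\sigma^{p-1}(Z^p-\sigma^{p-1}Z)^{-p}
=-\sum_{l\geq0}\sigma^{(p-1)(1+pl)}Z^{-p^2-p(p-1)l}.
\]
Since $a\equiv\sigma$ modulo $(b_1,b_2,\ldots)$, we conclude that modulo decomposables
\[
P(b_{p-1})\equiv-\sum_{l\geq0}b_{p^2+p(p-1)l-1}\,a^{(p-1)(1+pl)}.
\]
The integers $m=p^2+p(p-1)l$ are exactly those $m\geq p^2-p+1$ with $m\equiv p\bmod{p(p-1)}$.
This proves the lemma.

\end{document}
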